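# Painlevé's problem for closed subsets of continuous hypersurfaces in $\mathbb C^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the removable singularities of bounded holomorphic functions among the closed sets that lie on countably many continuous graphs in $\mathbb C^n$. The criterion fails if an exceptional set of Hausdorff dimension $2n-2$ is allowed.

### Le problème de Painlevé pour les fermés d'hypersurfaces continues de $\mathbb C^n$

**Résumé.** Parmi les fermés portés par une famille dénombrable de graphes continus de $\mathbb C^n$, nous déterminons ceux qui sont effaçables pour les fonctions holomorphes bornées. Le critère tombe en défaut si l'on admet un ensemble exceptionnel de dimension $2n-2$.

**Version française abrégée.** Une *pile* est une famille d'hypersurfaces complexes $w=h_a(z)$ contenues dans un même graphe continu, indexée par un compact $A\subset\mathbb C$, sa base, avec $h_a(z^0)=a$.

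THÉORÈME 1. – *Un fermé $E$ contenu dans une réunion dénombrable de graphes $\Gamma_j$ est non effaçable si et seulement s'il contient un ouvert non vide d'un $\Gamma_j$, ou une pile dont la base est de capacité analytique positive.*

THÉORÈME 2. – *Le premier cas étant exclu, $E$ est non effaçable si et seulement s'il porte localement un courant non nul $dd^cP$, avec $P$ plurisousharmonique et lipschitzienne.*

THÉORÈME 3. – *Il existe dans le bidisque un fermé dénombrablement $3$-rectifiable et non effaçable, sans disque analytique, qui ne sépare aucun bidisque.*

## 1. Statements

Let $\Omega\subset\mathbb C^n$ be open, $n\ge2$, and let $E\subset\Omega$ be closed and nowhere dense. We call $E$ *removable* if
$$H^\infty(U\setminus E)=H^\infty(U)\quad\text{for every open set }U\subset\Omega. \tag{1}$$
Painlevé's problem asks for a geometric description of such sets. We write $\mathcal H^s$ for Hausdorff measure and $\gamma$ for analytic capacity in $\mathbb C$.

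In one variable the problem is solved. A compact subset of a rectifiable curve is removable exactly when it has zero length. This is Denjoy's conjecture, a consequence of Calderón's theorem [Ca]. David [Da] treated the sets of finite length. Finally, Tolsa [To1] proved that $\gamma(A)>0$ if and only if $A$ carries a nonzero positive measure of linear growth and finite Menger curvature.

For $n\ge2$ there are sufficient conditions of two kinds. The first is metric: $\mathcal H^{2n-1}(E)=0$ suffices ([Sf], [HP]). The second comes from the Hartogs phenomenon and does not use boundedness. For instance, holomorphic functions extend across a closed subset of a smooth hypersurface if that subset contains no CR orbit ([MP], Proposition 4). Neither condition is necessary, and we know of no earlier characterization, even for subsets of one Lipschitz hypersurface. We give one for the sets that lie on countably many continuous graphs. The problem for arbitrary closed sets is not settled here.

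DEFINITION 1. – A *graph* in $\Omega$ is a set $\Gamma=\{v=\varphi(z,u)\}$. Here $(z,w)\in\mathbb C^{n-1}\times\mathbb C$, $w=u+iv$, are holomorphic coordinates on an open subset of $\Omega$, and $\varphi$ is a continuous real function on an open subset of $\mathbb C^{n-1}\times\mathbb R$. The coordinates are part of the data and may vary from one graph to another.

DEFINITION 2. – A *stack* in $\Gamma$ is a subset of $\Gamma$ of the form
$$L=\{(z,h_a(z)):\ z\in B,\ a\in A\},$$
where $B$ is a polydisc with centre $z^0$, the set $A\subset\mathbb C$ is compact, and each $h_a$ is holomorphic in $B$ with $h_a(z^0)=a$. We call $A$ the *base* of $L$.

THEOREM 1. – *Let $E\subset\Omega$ be a closed set contained in a countable union of graphs $\Gamma_j$. Then $E$ is not removable if and only if, for some $j$, one of the following holds:*

(a) *$E$ contains a nonempty relatively open subset of $\Gamma_j$;*

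(b) *$E$ contains a stack in $\Gamma_j$ whose base has positive analytic capacity.*

In case (a) the set separates space locally, and locally constant functions already violate (1). By Tolsa's theorem, condition (b) is geometric. For Lipschitz hypersurfaces we obtain the analogue of Denjoy's conjecture.

COROLLARY 1. – *Let $\Gamma$ be locally a Lipschitz graph, and let $E\subset\Gamma$ be closed in $\Omega$ and nowhere dense in $\Gamma$. Let $\Lambda$ be the union of all local nonsingular complex hypersurfaces contained in $E$. Then $E$ is removable if and only if $\mathcal H^{2n-1}(\Lambda)=0$.*

In the plane, every non-removable compact set carries a positive measure with bounded Cauchy transform [To1]. The next result is the counterpart for closed positive currents.

THEOREM 2. – *Let $E$ be as in Theorem 1, and suppose that* (a) *holds for no $j$. Then $E$ is not removable if and only if some open set $U\subset\Omega$ carries a Lipschitz plurisubharmonic function that is pluriharmonic on $U\setminus E$ but not on $U$.*

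In one variable, Denjoy's criterion still holds for a compact set covered by countably many rectifiable curves up to a set of zero length. Theorem 1 admits no such extension.

THEOREM 3. – *There is a closed subset $E$ of the unit bidisc such that:*

(i) *$E$ lies in the union of countably many $\mathcal C^\infty$ real hypersurfaces and a set of Hausdorff dimension at most $2$;*

(ii) *$E$ contains no nonconstant analytic disc, and $D\setminus E$ is connected for every bidisc $D$ in the unit bidisc;*

(iii) *$E$ is not removable.*

*Remark.* The product of $E$ with a polydisc is an example in $\mathbb C^n$ that contains no complex hypersurface. Non-removable sets without analytic discs also arise from Dujardin's refinement [Du] of Wermer's example [We]. His current with $\mathcal C^{1,\alpha}$ potential for all $\alpha<1$ has support of dimension $4$. The point of Theorem 3 is property (i).

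## 2. Proofs

We use Ahlfors' theorem that a compact set $A\subset\mathbb C$ is removable exactly when $\gamma(A)=0$. Such a set is totally disconnected. We also use the four results below. Call a compactly supported probability measure $\mu$ on $\mathbb C$ *good* if $\mu(D(\zeta,r))\le Cr$ for all discs and the Cauchy transform is bounded on $L^2(\mu)$.

**(A)** If $\gamma(A)>0$, then $A$ carries a good measure ([To1]; [To3], Theorems 4.14 and 6.1).

**(B)** A bilipschitz map $\Phi:\mathbb C\to\mathbb C$ preserves the class of compact sets of zero analytic capacity. If $\mu$ is good, so is $\Phi_*\mu$, with constants depending only on those of $\mu$ and on the bilipschitz constant [To2].

**(C)** If $\mu$ is good, the Cauchy transform of a finite complex measure $\nu$ satisfies $\mu\{|\mathcal C\nu|>t\}\le C\|\nu\|/t$, where $C$ depends only on the constants of $\mu$ ([NTV], [To3]). We need this only for finitely supported $\nu$ with no mass on $\operatorname{supp}\mu$.

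**(D)** Let $\Gamma$ be a continuous graph over a convex domain $D\subset\mathbb C^{n-1}\times\mathbb R$, and let $p\in\Gamma$. Suppose that $\Gamma$ contains no holomorphic graph $w=h(z)$ through $p$. Then, for one of the two components of $(D\times\mathbb R)\setminus\Gamma$, every function holomorphic on that component extends to a neighbourhood of $p$. This is Chirka's theorem [Ch], which extends results of Trépreau [Tr] and Shcherbina [Sh].

The main point is Step 2. The planar theory gives a bounded Cauchy transform on each slice of a stack, but we need a single measure that works on all nearby slices. Throughout, $|z|$ denotes the maximum norm on $\mathbb C^{n-1}$.

***Step 1: the slices of a stack are bilipschitz equivalent.*** The next lemma is a positivity argument of a kind familiar from the study of Levi-flat graphs (compare [BF], [Sh]).

LEMMA 1. – *Let $h$ and $h'$ be holomorphic on $\{|z|<1\}$, with graphs contained in $\Gamma$. Then every Taylor coefficient of $h-h'$ at $0$ has modulus at most $2|h(0)-h'(0)|$.*

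*Proof.* We may assume that $g=h-h'$ is nonconstant, so that its image is open. Since $\Gamma$ is a graph, $\operatorname{Re}g(z)=0$ implies $g(z)=0$. An open set cannot meet the imaginary axis at $0$ alone. Hence $\operatorname{Re}g$ has constant sign, say positive. For $\alpha\ne0$ and $s<1$, the coefficient $g_\alpha$ satisfies
$$s^{|\alpha|}|g_\alpha|=2\Big|\int_{\mathbb T^{n-1}}\operatorname{Re}g(s\theta)\,\bar\theta^\alpha\,d\theta\Big|\le2\operatorname{Re}g(0),$$
where $d\theta$ is normalized Haar measure. Let $s\to1$. $\square$

Let $L$ be a nonempty stack. After translating and dilating $z$, we have $B=\{|z|<1\}$ and
$$h_a(z)=a+\sum_{\alpha\ne0}c_\alpha(a)z^\alpha .$$
By Lemma 1, each $c_\alpha$ is $2$-Lipschitz on $A$. Extend it to a $3$-Lipschitz function on $\mathbb C$, and put
$$\Phi_z(\zeta)=\zeta+\sum_{\alpha\ne0}c_\alpha(\zeta)z^\alpha .$$
For a fixed $a_0\in A$ we have $|c_\alpha(\zeta)|\le|c_\alpha(a_0)|+3|\zeta-a_0|$. So the series converges locally uniformly on $B\times\mathbb C$.

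Fix $R=R(n)\in(0,1)$ with $3\sum_{\alpha\ne0}R^{|\alpha|}\le1/2$. Then
$$|\Phi_z(\zeta)-\Phi_z(\xi)-(\zeta-\xi)|\le\tfrac12|\zeta-\xi|\qquad(|z|\le R). \tag{2}$$
Thus $\Phi_z$ is a $2$-bilipschitz homeomorphism of $\mathbb C$ that maps $A$ onto the slice of $L$ over $z$. Moreover, the functions $\partial\Phi_z/\partial z_j$ are Lipschitz and locally bounded in $\zeta$, uniformly for $|z|\le R$.

***Step 2: construction of a Lipschitz potential.***

PROPOSITION 1. – *If $\gamma(A)>0$, there is a nonzero positive measure $\sigma$ on $A$ such that*
$$P(z,w)=\int_A\log|w-h_a(z)|\,d\sigma(a)$$
*is locally Lipschitz on $\{|z|<R/8\}\times\mathbb C$.*

*Proof.* Take a good measure $\mu$ on $A$. For $\zeta\notin A$, $a\in A$ and $|z|<R$, expand
$$K_z(\zeta,a):=\frac1{\Phi_z(\zeta)-\Phi_z(a)}=\sum_\alpha\Big(\frac{2z}R\Big)^\alpha k_\alpha(\zeta,a).$$
For fixed $\zeta$ and $z$, the series converges uniformly in $a$.

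Let $\nu$ be a finitely supported complex measure on $\mathbb C\setminus A$, and set
$$H(z,a)=\int K_z(\zeta,a)\,d\nu(\zeta).$$
This is the Cauchy transform of $(\Phi_z)_*\nu$ at the point $\Phi_z(a)$. By (2), (B) and (C), we have $\mu\{|H(z,\cdot)|>t\}\le C\|\nu\|/t$, uniformly for $|z|<R$. Since $\mu$ is a probability measure, integration in $t$ gives
$$\int|H(z,a)|^{1/2}\,d\mu(a)\le C_1\|\nu\|^{1/2}.$$

The function $|H(\cdot,a)|^{1/2}$ is plurisubharmonic. Its supremum over $\{|z|\le R/2\}$ is therefore at most $4^{n-1}$ times its mean over $\{|z|<R\}$. Cauchy's inequalities and Fubini's theorem now give
$$\int\Big|\int k_\alpha(\zeta,a)\,d\nu(\zeta)\Big|^{1/2}d\mu(a)\le C_2\|\nu\|^{1/2}, \tag{3}$$
with $C_2$ independent of $\alpha$ and $\nu$.

We apply the duality method of Davie and Øksendal [DO] to all the kernels $k_\alpha$ at once. The set
$$\mathcal G=\Big\{g\in L^\infty(\mu):\ 0\le g\le1,\ \int g\,d\mu\ge\tfrac12\Big\}$$
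is convex and weak-$*$ compact. Put $C_3=C_2\sum_\alpha2^{-|\alpha|/2}$ and $M=4C_3^2$. We claim that some $g\in\mathcal G$ satisfies
$$\Big|\int k_\alpha(\zeta,a)g(a)\,d\mu(a)\Big|\le2^{|\alpha|}M\quad\text{for all }\alpha\text{ and all }\zeta\notin A. \tag{4}$$

If not, then by compactness the conditions for finitely many pairs $(\alpha_i,\zeta_i)$, $1\le i\le N$, are already incompatible. The image of $\mathcal G$ under
$$g\longmapsto\Big(2^{-|\alpha_i|}\int k_{\alpha_i}(\zeta_i,\cdot)\,g\,d\mu\Big)_{i\le N}$$
is then a compact convex subset of $\mathbb C^N$ that misses the closed polydisc of radius $M$. Separating the two sets, we find $\lambda_i\in\mathbb C$ with $\sum|\lambda_i|=1$ such that the function $\psi=\sum_i\lambda_i2^{-|\alpha_i|}k_{\alpha_i}(\zeta_i,\cdot)$ satisfies
$$\operatorname{Re}\int\psi g\,d\mu>M\quad\text{for all }g\in\mathcal G. \tag{5}$$
Group the terms of $\psi$ according to the value of $\alpha_i$. By (3) and the subadditivity of the square root, $\int|\psi|^{1/2}d\mu\le C_3$. Hence $\mu\{|\psi|>M\}\le1/2$. The indicator function of $\{|\psi|\le M\}$ therefore belongs to $\mathcal G$, and it violates (5). This proves the claim.

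Set $\sigma=g\mu$, and let $|z|<R/8$. A point $(z,w)\notin L$ has $w=\Phi_z(\zeta)$ with $\zeta\notin A$. By (4),
$$\Big|2\frac{\partial P}{\partial w}\Big|=\Big|\int K_z(\zeta,a)\,d\sigma(a)\Big|\le M\sum_\alpha2^{-|\alpha|}.$$
For the other derivatives we write
$$2\frac{\partial P}{\partial z_j}=\int\Big(\frac{\partial\Phi_z}{\partial z_j}(\zeta)-\frac{\partial\Phi_z}{\partial z_j}(a)\Big)K_z(\zeta,a)\,d\sigma(a)-2\frac{\partial\Phi_z}{\partial z_j}(\zeta)\,\frac{\partial P}{\partial w}.$$
By Step 1, the integrand is bounded, and the last term is bounded when $w$ stays bounded.

The stack $L$ lies in a graph, so it has zero volume. By Fubini's theorem, the formulas above give the distributional derivatives of $P$. Hence $P$ agrees almost everywhere with a locally Lipschitz function. Being plurisubharmonic, it agrees with that function everywhere. $\square$

The function $P$ is pluriharmonic off $L$. It is not pluriharmonic near $(0,a)$ when $a\in\operatorname{supp}\sigma$, because $P(0,\cdot)$ has Laplacian $2\pi\sigma$. Thus (b) yields a function as in Theorem 2.

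Any function $P$ as in Theorem 2 shows that $E$ is not removable. Indeed, the coefficients of $\partial P$ are bounded and holomorphic on $U\setminus E$, and $E$ has zero volume. If these coefficients extended holomorphically to $U$, we would have $\bar\partial\partial P=0$ on $U$.

***Step 3: the singular set is somewhere a stack.*** Assume that (a) holds for no $j$, and let $f\in H^\infty(U\setminus E)$. Let $S\subset E\cap U$ be the set of points near which $f$ has no holomorphic extension. Since $E$ is nowhere dense, the local extensions agree with each other. So $S$ is closed in $U$ and $f\in H^\infty(U\setminus S)$.

PROPOSITION 2. – *If $S\ne\emptyset$, there are a point $p\in S$ and a stack $L\subset S$ in some $\Gamma_j$ such that $S=L$ near $p$.*

A related lamination theorem, for pseudoconcave subsets of continuous graphs, is due to Valnegri [Va]. We argue directly from (D).

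Graphs are $\sigma$-compact. By Baire's theorem, there are a graph $\Gamma=\Gamma_j$ and an open subset $V\subset U$ of its coordinate domain with
$$\emptyset\ne S\cap V\subset\Gamma .$$
Each $p\in\Gamma\cap V$ has arbitrarily small neighbourhoods $\Pi=D\times(v(p)-t,v(p)+t)$, with $D$ convex and $|\varphi-v(p)|<t/2$ on $D$. We call them *boxes*.

The two sides of $\Gamma$ in a box $\Pi\subset V$ are connected. They communicate through $\Gamma\setminus S$, because (a) fails. Hence $\Pi\setminus S$ is connected, and we obtain:

$(*)$ *If a function holomorphic in $\Pi$ agrees with $f$ on a piece of a smooth real hypersurface in $\Pi\setminus S$, then $p\notin S$.*

LEMMA 2. – *Through every $p\in S\cap V$ there passes a germ of a holomorphic graph $w=h(z)$ contained in $S$.*

*Proof.* We first find such a graph in $\Gamma$. Suppose there is none. Normalize $p=0$ and take a box $\Pi\subset V$. By (D), one side of $\Gamma$ in $D\times\mathbb R$ has the extension property at $p$, say the upper side.

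Solve a Cousin problem in the convex domain $D\times\mathbb R$ to write $f=f_1-f_2$ on $D\times(t/2,t)$, with $f_1$ holomorphic on $D\times(t/2,\infty)$ and $f_2$ holomorphic on $D\times(-\infty,t)$. Then $f+f_2$ and $f_1$ together define a holomorphic function on the whole upper side. It extends near $p$, and hence so does the restriction of $f$ to the upper side. This contradicts $(*)$.

So $\Gamma$ contains a graph $w=h(z)$ through $p=0$. Choose a small polydisc $B$ about $0$ and $s_0>0$ such that the points $(z,h(z)+is)$, with $z\in B$ and $|s|\le s_0$, lie in $V$. For $s\ne0$ they lie off $\Gamma$, and hence off $S$.

Suppose that $(z^1,h(z^1))\notin S$ for some $z^1\in B$. We use Bernstein's classical argument for separate analyticity. The functions
$$b_k(z)=\frac1{2\pi}\int_0^{2\pi}f\big(z,h(z)+is_0\cos\theta\big)e^{-ik\theta}\,d\theta,\qquad k\in\mathbb Z,$$
are holomorphic on $B$ and bounded by $\|f\|_\infty$.

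The whole segment over $z^1$ misses $S$. So there is $q>1$ such that, for $z$ near $z^1$, the function
$$\lambda\longmapsto f\big(z,h(z)+is_0(\lambda+\lambda^{-1})/2\big)$$
is holomorphic on $q^{-1}\le|\lambda|\le q$. Thus $|b_k|\le\|f\|_\infty q^{-|k|}$ near $z^1$. By the two-constants theorem, there is $\beta>0$ such that $|b_k|\le\|f\|_\infty q^{-\beta|k|}$ on a fixed neighbourhood of $0$.

The series $\sum b_k(z)\lambda^k$ is therefore holomorphic near $(z,\lambda)=(0,i)$. The map $\lambda\mapsto\lambda+\lambda^{-1}$ is locally biholomorphic at $i$. We obtain a function holomorphic near $p$ that agrees with $f$ at the points $(z,h(z)+is)$, $s\ne0$. This again contradicts $(*)$. Hence the graph of $h$ over $B$ lies in $S$. $\square$

*Proof of Proposition 2.* Let $Y\subset V$ be a compact neighbourhood of a point of $S$. Let $S_k$ be the set of points $(z',w')$ that lie on a holomorphic graph over $\{|z-z'|<1/k\}$ contained in $S\cap Y$.

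The sets $S_k$ are closed, by Montel's theorem, and they cover $S\cap\operatorname{int}Y$, by Lemma 2. By Baire's theorem, some $S_k$ contains a neighbourhood in $S$ of a point $p=(z^0,w^0)\in S$.

Let $L$ be the union of all holomorphic graphs over $\{|z-z^0|<1/(2k)\}$ contained in $S\cap Y$. By Lemma 1, each of them is determined by its value at $z^0$. By Montel's theorem, these values form a compact set. So $L$ is a stack, and it contains every point of $S$ close to $p$. $\square$

***Step 4: removal of the stack.*** Assume now that neither (a) nor (b) holds, and suppose that $S\ne\emptyset$. Take $p$ and $L$ from Proposition 2, normalized as in Step 1. The base $A$ has $\gamma(A)=0$. By (2) and (B), $\gamma(\Phi_z(A))=0$ for $|z|\le R$.

Since $A$ is totally disconnected, $w(p)$ lies in an arbitrarily small smooth Jordan domain $W$ with $\partial W\cap A=\emptyset$. For $z$ near $0$, the set $\{z\}\times\partial W$ misses $S$. Therefore
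$$F(z,w)=\frac1{2\pi i}\int_{\partial W}\frac{f(z,\zeta)}{\zeta-w}\,d\zeta$$
is holomorphic for $z$ near $0$ and $w\in W$.

For each such $z$, the bounded function $f(z,\cdot)$ extends across the compact set $\Phi_z(A)\cap W$. So $F=f$ off $S$, which contradicts $p\in S$. Hence $S=\emptyset$, and $E$ is removable.

Conversely, suppose that (a) holds. In a small box, the function equal to $1$ above $\Gamma_j$ and to $0$ below it violates (1). If (b) holds, Step 2 gives the function of Theorem 2, and any such function shows that $E$ is not removable. This proves Theorems 1 and 2. $\square$

***Proof of Corollary 1.*** Cover $\Gamma$ by countably many relatively open Lipschitz graphs $\Gamma_j$. Condition (a) fails by hypothesis.

For a stack $L$ in $\Gamma_j$, normalized as in Step 1, let $L'$ be its part over $\{|z|<R\}$. By Step 1, the map $(z,a)\mapsto(z,h_a(z))$ is bilipschitz from $\{|z|<R\}\times A$ onto $L'$. The base $A$ lies on a Lipschitz graph in $\mathbb C$. By the planar theorem of Denjoy and Calderón,
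$$\mathcal H^{2n-1}(L')>0\iff\mathcal H^1(A)>0\iff\gamma(A)>0 .$$

A nonsingular complex hypersurface in $\Gamma_j$ is nowhere tangent to $\partial/\partial v$, so it is locally of the form $w=h(z)$. Exhaust $E\cap\Gamma_j$ by compact sets $Y_k$, each a relative neighbourhood of the previous one. For each $k$ and each rational polydisc $B$, the holomorphic graphs over $B$ contained in $Y_k$ form a stack. The set $\Lambda$ is the union of the countably many corresponding sets $L'$. Hence $\mathcal H^{2n-1}(\Lambda)>0$ is equivalent to (b). $\square$

***Proof of Theorem 3.*** As in [We], the set is a decreasing intersection from which discs are excluded step by step. Here they are excluded by poles rather than by branch points.

Let $\Delta$ be the unit disc and $X=\overline\Delta^2$, with coordinates $(z,w)$. Let $A\subset[-1/4,1/4]$ be a Cantor set of positive length. Since $\gamma(A)>0$, there is a bounded holomorphic function $G$ on $\mathbb P^1\setminus A$ with
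$$c=\int_{|w|=7/8}G(w)\,dw\ne0 .$$
Call $f$ *admissible* if it is a holomorphic map from a connected neighbourhood of $X$ to $\mathbb P^1$ with $|f-w|<\tau$ on $X\cap\{|w|\ge3/4\}$. We fix $\tau\in(0,1/8)$ so small that every admissible $f$ satisfies
$$\Big|\int_{|w|=7/8}G(f(0,w))\,dw\Big|\ge\frac{|c|}2. \tag{6}$$
For $0<\varepsilon\le1/8$, put
$$N(f,\varepsilon)=\{x\in X:\ \operatorname{dist}(f(x),A)\le\varepsilon\}.$$
This is a compact subset of $\{|w|<3/4\}$.

LEMMA 3. – *Let $f$ be admissible, $0<\varepsilon\le1/8$ and $\kappa\in(0,1]$. There are complex affine functions $\ell_1,\dots,\ell_m$ such that, with $Q=\prod_i(f-\ell_i)$ and $f_\delta=f+\delta/Q$, the following holds for all small $\delta>0$. The map $f_\delta$ is admissible, $N(f_\delta,\delta)\subset N(f,\varepsilon)$, and no holomorphic disc $\psi:\Delta\to N(f_\delta,\delta)$ has $|\psi'(0)|\ge\kappa$.*

*Proof.* Give the affine functions on $\mathbb C^2$ the Hermitian norm of their three coefficients. Let $\mathcal A$ be the compact set of functions $t+b$, with $t\in A$ and $\|b\|\le\varepsilon/4$. Such a function $b$ satisfies $|b|\le\varepsilon/2$ on $X$. Let $\mathcal K$ be the set of holomorphic discs $\psi:\Delta\to X$ with $|\psi'(0)|\ge\kappa$. It is compact for locally uniform convergence.

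Fix $\ell=t+b\in\mathcal A$ and $\psi\in\mathcal K$. The affine functions $e$ for which $e\circ\psi$ has an isolated zero form a nonempty open set, invariant under multiplication by $\mathbb C^*$. If $b\ne0$, this set contains a function not orthogonal to $b$. Whether or not $b=0$, a suitable small multiple gives an element $e$ of the set with $\|b-e\|\le\varepsilon/4$.

Thus $\ell'=\ell-e$ belongs to $\mathcal A$, and $(\ell-\ell')\circ\psi$ has an isolated zero. By Hurwitz's theorem, this persists for pairs near $(\ell,\psi)$, with the same $\ell'$. Compactness gives $\ell_1,\dots,\ell_m\in\mathcal A$ such that
$$\text{for every }(\ell,\psi)\in\mathcal A\times\mathcal K,\ \text{some }(\ell-\ell_i)\circ\psi\text{ has an isolated zero.} \tag{7}$$

Where $f$ is finite, $f_\delta=(fQ+\delta)/Q$ has no indeterminacy. Near the poles of $f$, the function $1/Q$ is holomorphic. Also $Q\ne0$ on $X\cap\{|w|\ge3/4\}$. So $f_\delta$ is admissible for small $\delta$.

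As $\delta\to0$, every accumulation point of the sets $N(f_\delta,\delta)$ lies in
$$Z=\{f\in A\}\cup\{Q=0\}.$$
On $Z\cap X$ we have $\operatorname{dist}(f,A)\le\varepsilon/2$. This gives the inclusion.

Suppose that, along a sequence $\delta\to0$, there are discs $\psi_\delta\in\mathcal K$ with values in $N(f_\delta,\delta)$. We may assume that they converge to some $\psi\in\mathcal K$, and then $\psi(\Delta)\subset Z$. There are two cases.

- If $Q\circ\psi\equiv0$, then $f\circ\psi=\ell_j\circ\psi$ for some $j$.
- Otherwise $f\circ\psi$ takes its values in $A$ off a discrete set, so it is a constant $t\in A$.

In both cases $f\circ\psi=\ell\circ\psi$ with $\ell\in\mathcal A$. By (7), some $(f-\ell_i)\circ\psi$ has an isolated zero. By Hurwitz's theorem, $(f-\ell_i)\circ\psi_\delta$ has a zero for small $\delta$. At that zero $f_\delta\circ\psi_\delta=\infty$, a contradiction. $\square$

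Start with $f_1=w$ and $\varepsilon_1=1/8$, and write $N_k=N(f_k,\varepsilon_k)$. Given $f_k$ and $\varepsilon_k$, let $Q_k$ be provided by Lemma 3 with $\kappa=1/k$.

The compact set $N_k\cap(\{Q_k=0\}\cup\{df_k=0\})$ lies in a proper analytic set, so it has Hausdorff dimension at most $2$. Cover it by finitely many open balls whose radii $r_i<1$ satisfy
$$\sum_i r_i^{2+1/k}\le2^{-k},$$
and let $U_k$ be their union. Choose $m_k\in(0,1]$ with $|d\operatorname{Im}f_k|\ge m_k$ on $N_k\setminus U_k$. Choose also $\chi_k\in\mathcal C_c^\infty(\mathbb C^2)$ equal to $1$ on $N_k\setminus U_k$, with support in the open set where $f_k$ is finite and $Q_k\ne0$.

Take $\delta_k\le\varepsilon_k/2$ so small that Lemma 3 applies and that $g_k=\delta_k\chi_k/Q_k$ satisfies
$$\|g_k\|_{\mathcal C^k}\le2^{-k-1}\min(m_1,\dots,m_k). \tag{8}$$
Set $f_{k+1}=f_k+\delta_k/Q_k$.

Finally, take $\varepsilon_{k+1}\le\delta_k$ so small that every connected subset of a slice $N_{k+1}\cap\{z=\mathrm{const}\}$ has diameter less than $1/k$. This is possible. Otherwise a Hausdorff limit would give a nontrivial continuum in a slice, mapped by $f_{k+1}$ into $A$ and hence to one point. But an admissible map is nonconstant on every slice.

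We put $E=\Delta^2\cap\bigcap_kN_k$ and check the three properties.

• *Property* (i). For $K\ge1$, the function
$$\rho_K=\operatorname{Im}\Big(f_K+\sum_{k\ge K}g_k\Big)$$
is $\mathcal C^\infty$ near $N_K$. By (8), $|d\rho_K|\ge m_K/2$ on $N_K\setminus U_K$. If $x\in E\setminus\bigcup_{k\ge K}U_k$, then $f_{k+1}(x)=f_k(x)+g_k(x)$ for all $k\ge K$. Hence $\rho_K(x)=\lim\operatorname{Im}f_k(x)=0$, and $x$ lies on the smooth hypersurface $\{\rho_K=0,\ d\rho_K\ne0\}$. The remaining points of $E$ belong to infinitely many $U_k$. They form a set of zero $\mathcal H^s$ measure for every $s>2$.

• *Property* (ii). A nonconstant disc in $E$ can be parametrized so that $|\psi'(0)|\ge1/k$ for some $k$. Lemma 3 excludes it from $N_{k+1}$. Next, the slices $E\cap\{z=\mathrm{const}\}$ are closed and totally disconnected, so they separate no disc. For a bidisc $D=D_1\times D_2$, the projection $D\setminus E\to D_1$ is therefore open and surjective, with connected fibres. Thus $D\setminus E$ is connected.

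• *Property* (iii). The functions $G\circ f_k$ are holomorphic and uniformly bounded on the increasing open sets $\Delta^2\setminus N_k$. A subsequence converges to some $F\in H^\infty(\Delta^2\setminus E)$. By (6), $\int_{|w|=7/8}F(0,w)\,dw\ne0$. So $F$ has no holomorphic extension to $\Delta^2$. $\square$
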